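\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\dv}{\operatorname{div}}
\newenvironment{proof}{\smallskip\noindent{\bf Proof.~}}{\hfill$\Box$\bigskip}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{\bf Boundedness of Landau--Ginzburg models and of their Frobenius manifolds: a mirror of the Borisov--Alexeev--Borisov theorem\thanks{Keywords: Gauss--Manin systems, Newton filtration, log Calabi--Yau varieties, Frobenius manifolds. AMS classification: 14J33, 14E30, 32S40.}}
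\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $f$ be a regular function on a smooth affine variety $U$ of dimension $n$. When $U$ is a torus and $f$ is a convenient and nondegenerate Laurent polynomial, Douai and Sabbah [DoSa] attach to $f$ a Frobenius manifold, whose dimension is the global Milnor number $\mu$. Douai [D] shows that, under a generation hypothesis, such a manifold can be built from the deformations of $f$ by {\em subdiagram} functions, those of Newton degree $\phi<1$. These manifolds serve as mirror partners of quantum cohomology, and the pairs $(U,f)$, called Landau--Ginzburg models, are now used to predict the classification of Fano varieties [CCGGK]. On the Fano side the classification rests on a finiteness theorem, conjectured by Borisov, Alexeev and Borisov and proved by Birkar [Bi1]: the Fano varieties of dimension $n$ whose log discrepancies are at least $\epsilon$ form a bounded family. We prove here a finiteness theorem on the side of functions.

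The natural setting is that of an affine {\em log Calabi--Yau} manifold $U$, with its logarithmic volume form $\zeta$, since this is where the mirrors of non-toric Fano varieties are sought ([GHK], [KY]). Call $f$ {\em convenient} if it has a pole along every divisor, on every compactification, along which $\zeta$ has a pole. The Newton degree of $g\in\OO(U)$ is
$$\phi(g)=\sup_{E}\frac{\ord_E g}{\ord_E f},$$
where $E$ runs over these divisors. On a torus these are the usual notions. Our main result (Theorem 3.3.1) is the following.
\begin{center}
{\em Fix $n$, $N$ and $\epsilon>0$. The convenient functions on affine log Calabi--Yau manifolds of dimension $n$ for which $\dim\{g:\phi(g)<\epsilon\}\leq N$ form a bounded family.}
\end{center}
The variety $U$ is not fixed, and nothing is assumed about its topology or about the degree of $f$. For $\epsilon=1$ the statement says that the number of subdiagram deformations bounds the whole model. For $N=1$ it is the mirror of Birkar's theorem. Indeed, if the vertices of the Newton polytope are primitive, the Newton degrees of the primitive monomials are the log discrepancies of the toric divisors over the mirror toric Fano variety. The same is expected of theta functions in general. We use this dictionary only as a guide.

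If $f$ is nondegenerate at infinity, in a weak sense, the Newton degrees smaller than $1$ are the spectral numbers smaller than $1$. So a gap $]0,\epsilon[$ in the spectrum bounds the model, and so does the geometric genus of a general fibre. In particular {\em the dimension of the Frobenius manifold is bounded in terms of $n$ and of the gap in its spectrum}, and only finitely many spectra and braid orbits of Stokes matrices occur (Theorem 5.2.1). One may compare this with the compactness of conformal field theories with bounded central charge and a spectral gap, proposed by Kontsevich and Soibelman [KS]. On a torus we also treat arbitrary degeneracies: {\em the tame Laurent polynomials with a given Milnor number $\mu>0$ have only finitely many Newton polytopes up to lattice isomorphism, all numbers of variables taken together} (Theorem 4.2.2).

When $U$ is a torus, the main result is the theorem of Hensley [He] and Lagarias--Ziegler [LZ] on lattice polytopes with few interior points, which is closely related to the toric boundedness theorem of [BB]. Those proofs use the geometry of numbers. For general $U$, Birkar [Bi2] proves the boundedness of polarized Calabi--Yau pairs {\em of given volume}, and the problem is to bound the volume. We do so by proving a form of Hensley's theorem for arbitrary projective varieties (Theorem 2.3.2). Ambro and Ito [AI] had obtained such algebraic forms of the flatness theorem and of Minkowski's second theorem.

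The proof of the volume bound occupies section 2. We impose increasing multiplicities at a very general point and follow the base locus. If its dimension stays constant long enough, it is the fibre of a fibration with fibres of bounded degree. On such fibres the function $f$ and the form $\zeta$ control all singularities uniformly, and Nadel's vanishing theorem then produces many functions of small Newton degree. The differentiation lemma which starts the argument is due to Ein, K\"uchle and Lazarsfeld [EKL]. Its use to study base loci and to produce fibrations goes back to Nakamaye [Na] and Hwang--Keum [HK]; see also [AI] and [Ba]. The idea of extending forms from bounded fibres appears, for varieties of general type, in the work of Chen and Jiang [CJ].

In section 3 we construct the compactification which replaces the toric variety of the Newton polytope, and we deduce the main result with the help of [Bi1] and [Bi2]. Degenerate Laurent polynomials are treated in section 4 and Frobenius manifolds in section 5. Section 6 discusses the hypotheses and the cases which remain open.\\

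{\bf Notations:} Varieties are defined over $\C$. A point is {\em very general} if it lies outside a countable union of proper closed subsets. We follow [Ko] for singularities of pairs, and we write lc for log canonical. The number $\epsilon$ is rational and $0<\epsilon\leq 1$; this is no loss, since we may always decrease it.

\section{The volume bound: the polarized case}

\subsection{Preliminaries}

\subsubsection{Valuations and adjoint forms}

A {\em valuation} will always be of the form $v=\ord_E$, where $E$ is a prime divisor on a smooth birational model. If $B$ is a $\Q$-Cartier divisor, $v(B)$ is the coefficient of $E$ in its pull-back. For a rational form $\omega$ of top degree we put
$$A_\omega(v)=1+\ord_E\omega .$$
If $v$ has a centre on a smooth variety $W$, and $A_W(v)$ is its log discrepancy, then $A_\omega(v)=A_W(v)+v(\dv_W\omega)$. Moreover, for an effective $\Q$-divisor $B$ on $W$ and a point $z$ of the centre, we have [La, 9.5.13]
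\begin{equation}\label{izumi}
v(B)\leq \mult_z(B)\,A_W(v).
\end{equation}

Throughout this section $X$ is a normal projective variety of dimension $n\geq 1$, and $P$ is an effective Weil divisor on $X$ which is $\Q$-Cartier, nef and big. We regard $R_k=H^0(X,kP)$ as a space of rational functions. We are given $f\in R_1$, a nonzero rational $n$-form $\zeta$ and an integer $m\geq1$ such that\\

{\bf a.} $R_m$ defines a map which is birational onto its image,\\

{\bf b.} $A_\zeta(v)\geq 0$ for every valuation $v$, and $v(f)<0$ whenever $A_\zeta(v)=0$.\\

\noindent The space of {\em adjoint forms} is
$$H_\epsilon=\{\omega:\ A_\omega(v)+\epsilon\, v(P)>0\ \mbox{ for all } v\}.$$
It contains $\zeta$, because $v(P)\geq\max(0,-v(f))$. We shall bound $P^n$ in terms of $n$, $m$, $\epsilon$ and $\dim H_\epsilon$.

\subsubsection{A differentiation lemma}

Fix a smooth affine open set $U\subset X$ disjoint from $P$. For $x\in U$ and an integer $t\geq 1$ put
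$$R_k(t,x)=\{g\in R_k:\ \ord_x g\geq kt\},$$
and let $B_t(x)\subset U$ be the common zero set of the $R_k(t,x)$, $k\geq1$. These spaces form a graded ring, so $B_t(x)$ is the zero set of $R_k(t,x)$ for every sufficiently divisible $k$. The same construction over the generic point of $U$ gives a closed subset $\mathcal B_t\subset U\times U$, whose fibre over a very general point $x$ of the first factor is $B_t(x)$. Hence
$$d(t)=\dim_x B_t(x)$$
does not depend on the very general point $x$. The function $d$ is nonnegative and nondecreasing. Counting jets gives, for divisible $k$,
\begin{equation}\label{jets}
\dim R_k(t,x)\geq (P^n-t^n)\,k^n/n!+o(k^n).
\end{equation}
In particular $d(t)<n$ if $P^n>t^n$.

The next lemma is a form of [EKL, Proposition 2.3]. We recall its proof.

\begin{lemma}
Let $x$ be very general and $t>a\geq1$. Every $g\in R_k(t,x)$ vanishes to order at least $k(t-a)$ at each point of each component of $B_a(x)$ which passes through $x$.
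\end{lemma}
\begin{proof}
Over an affine neighbourhood $S$ of $x$ the spaces $R_k(t,s)$ form a vector bundle. So $g$ extends to an element $G\in\OO(S)\otimes R_k$ which vanishes to order $kt$ along the diagonal of $S\times U$. The derivatives of $G$ of order at most $k(t-a)$ in the direction of $S$ again lie in $\OO(S)\otimes R_k$, and they vanish to order $ka$ along the diagonal. They therefore vanish on $\mathcal B_a$.

Since $x$ is very general, a component of $B_a(x)$ through $x$ lies in a component $\mathcal Z$ of $\mathcal B_a$ which contains the diagonal. Then $\mathcal Z$ dominates the second factor, so at a general point $(s,u)$ it is transverse to the slice $S\times\{u\}$. The order of $G$ along $\mathcal Z$ can thus be computed on this slice, and it is at least $k(t-a)$. It remains to restrict to $\{x\}\times U$.
\end{proof}

\subsection{A fibration with bounded fibres}

\begin{lemma}
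Assume that $d(a)=d(2a)=r$ and $P^n>(2a)^n$. Then there is a dominant rational map $\pi:X\dashrightarrow Y$ to a projective variety of dimension $n-r>0$, whose general fibre is irreducible and has a closure $\bar Z$ satisfying
$$P^r\cdot \bar Z\leq 2^na^r .$$
\end{lemma}
\begin{proof}
We have $r<n$ by (\ref{jets}). Choose a component $\mathcal Z$ of $\mathcal B_a$ of dimension $n+r$ containing the diagonal, and write $Z(x)$ for its fibres. Its generic fibre is irreducible over $\C(U)$, and the diagonal is a rational point of it. This point lies on all the geometric components, since they are conjugate. So, for very general $x$, all the components of $Z(x)$ have dimension $r$ and pass through $x$.

Let $Z$ be one of them. As $d(2a)=r$, it is a component of $B_{2a}(x)$. Let $x'$ be a very general point of $Z$. It is very general in $U$, because $Z$ contains $x$. Lemma 2.1.1 gives $R_k(2a,x)\subset R_k(a,x')$, whence
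$$Z(x')\subset B_a(x')\subset B_{2a}(x).$$
Near $x'$ the last set coincides with $Z$. Therefore $Z(x')=Z$. It follows that the general $Z(x)$ is irreducible, and that the rational map $\pi$ sending $x$ to the Chow point of the closure of $Z(x)$ is constant along $Z(x)$. Since $x\in Z(x)$, its general fibres are exactly the $Z(x)$, up to closure. Let $Y$ be the closure of its image.

It remains to bound the degree. Put $c=n-r$ and take $k$ sufficiently divisible. On a resolution of the base ideal $\mathfrak b$ of $R_k(2a,x)$, let $L$ be the pull-back of $P$, and write $kL=M+G$ with $M$ free and $G$ the fixed part. Both $L$ and $M$ are nef, so
$$(kL)^n-M^n\ \geq\ (kL)^n-M^{c}\cdot(kL)^r\ \geq\ G\cdot M^{c-1}\cdot(kL)^r .$$
Every component of $G$ contributes a nonnegative amount to the last term. In the regular local ring $\OO_{X,Z}$ the ideal $\mathfrak b$ is primary to the maximal ideal, and by Lemma 2.1.1 it lies in its $ka$-th power. Its Samuel multiplicity $e(\mathfrak b)$ is therefore at least $(ka)^c$. The components of $G$ mapping onto $\bar Z$ contribute $e(\mathfrak b)\,k^r(P^r\cdot\bar Z)$. Thus
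$$M^n/k^n\leq P^n-a^c(P^r\cdot\bar Z).$$
The $R_k(2a,x)$ are the complete linear series of the multiples of a big divisor on the blow-up of $x$. By Fujita's theorem [La, 11.4.11], the upper limit of $M^n/k^n$ is the volume of this divisor, which is at least $P^n-(2a)^n$ by (\ref{jets}). Hence $a^c(P^r\cdot\bar Z)\leq(2a)^n$.
\end{proof}

The following uniform estimate is the place where conditions {\bf a} and {\bf b} are used.

\begin{lemma}
Let $\pi:X\dashrightarrow Y$ be dominant, with irreducible general fibre $Z$ of dimension $r<n$, and assume $P^r\cdot\bar Z\leq e$. There is a constant $C=C(n,m,e)\geq1$, and a smooth projective morphism $q:X^\circ\to Y^\circ$ birational to $\pi$, over a smooth dense open subset of $Y$, with the following property. The functions of $R_k$ are regular at the generic point of each fibre of $q$. If $g\in R_k$ does not vanish identically on a fibre, then
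\begin{equation}\label{uniform}
v(g)+k\,v(P)\leq Ck\,\big(A_\zeta(v)+v(P)\big)
\end{equation}
for every valuation $v$ whose centre on $X^\circ$ meets that fibre.
\end{lemma}
\begin{proof}
A general projection of the map given by $R_m$, together with $f$, defines a map $\iota:X\dashrightarrow\PP^{n+1}\times\PP^1$ which is birational onto its image. On a smooth model $W$ resolving our maps, let $L$ be the pull-back of $P$ and $H$ that of $\OO(1,1)$. Then $(m+1)L-H$ is effective up to linear equivalence. So the image of a general fibre has degree at most $(m+1)^re$.

The subvarieties of $\PP^{n+1}\times\PP^1$ of bounded degree are parametrized by a part of the Hilbert scheme which is of finite type. By resolution of singularities and noetherian induction, this part has a finite stratification such that over each stratum the universal family has a simultaneous projective resolution. Choose on each of these a relatively very ample divisor $A$, and an integer $b$ such that $bH-A$ is effective on all the fibres. These choices depend only on $n,m,e$. An open subset $Y^\circ$ of $Y$ maps to one of the strata, and we define $X^\circ$ by pull-back. Note that $f:X^\circ\to\PP^1$ is a morphism.

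We may assume that $W$ dominates $X^\circ$ over $Y^\circ$. Let $L^\circ$ be the push-forward of $L$ to $X^\circ$, and shrink $Y^\circ$ so that it is smooth and $L^\circ$ contains no fibre. If $r\geq1$, the projection formula and the nefness of $L$ and $A$ give
$$L^\circ\cdot A^{r-1}\cdot q^{-1}(y)\leq \big(b(m+1)\big)^{r-1}e$$
for general $y$, hence for all $y\in Y^\circ$. Let $C\geq1$ bound the right-hand side for all $r$.

The divisor $B=\dv g+kL^\circ$ is effective and does not contain the given fibre. Its restriction to the fibre has $A$-degree at most $Ck$, so $\mult_zB\leq Ck$ at every point $z$ of the fibre. If $r=0$ this multiplicity is zero. As $L$ is nef, the negativity lemma gives $v(P)\leq v(L^\circ)$. By (\ref{izumi}),
$$v(g)+k\,v(P)\leq v(B)\leq Ck\,A_{X^\circ}(v).$$
Finally, condition {\bf b} shows that $\dv\zeta+f^*(\infty)$ is effective on $X^\circ$. Since $f$ is a morphism there, $v(f^*(\infty))=\max(0,-v(f))\leq v(P)$. Hence $A_{X^\circ}(v)\leq A_\zeta(v)+v(P)$.
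\end{proof}

\subsection{Counting adjoint forms}

\begin{proposition}
Assume that $P^n>(2a)^n$ and that $d(a)=d(T)$ for some integer $T\geq 2a$. Let $C=C(n,m,2^na^n)$ be the constant of Lemma 2.2.2. Then
$$\dim H_\epsilon\geq\frac{\epsilon T}{2C}-n .$$
\end{proposition}
\begin{proof}
Put $r=d(a)$ and $\gamma=\epsilon/2C$. Lemmas 2.2.1 and 2.2.2 provide $\pi$ and $q$. Choose a smooth projective model $W$ with morphisms to $X$ and to $Y$, which dominates $X^\circ$ over $Y^\circ$. We still write $\pi:W\to Y$, and $L$ for the pull-back of $P$. Let $x$ be very general, so that all our models are isomorphic near $x$, and put $y=\pi(x)$. Fix a sufficiently divisible $k$, so that $V=R_k(T,x)$ has zero set $B_T(x)$. We have $V\neq0$ because $r<n$. Put
$$v(|V|)=\min_{g\in V}v(g)+k\,v(P).$$
Let $\mathcal F\supset\mathcal F'$ be the sheaves of rational $n$-forms on $W$ defined respectively by
$$A_\omega(v)+\epsilon\,v(P)>0,\qquad A_\omega(v)+\epsilon\,v(P)>\frac{\gamma}{k}\,v(|V|),$$
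for all $v$ whose centre meets the open set considered. Thus $H^0(W,\mathcal F)=H_\epsilon$. The sheaf $\mathcal F'$ is the product of $\OO(K_W+\lceil\epsilon L\rceil)$ with the multiplier ideal of $(\lceil\epsilon L\rceil-\epsilon L)+\frac{\gamma}{k}|V|$. As $(\epsilon-\gamma)L$ is nef and big, Nadel's theorem [La, 9.4.8] gives $H^1(W,\mathcal F')=0$. By the Leray spectral sequence $H^1(Y,\pi_*\mathcal F')=0$, so that
\begin{equation}\label{onto}
H_\epsilon\longrightarrow H^0(Y,\pi_*\mathcal F/\pi_*\mathcal F')\quad\mbox{is onto.}
\end{equation}
Let $\mathcal I\subset\OO_Y$ be the ideal of the functions $\psi$ such that $\psi\zeta\in\pi_*\mathcal F'$. Multiplication by $\zeta$ embeds $\OO_Y/\mathcal I$ in $\pi_*\mathcal F/\pi_*\mathcal F'$.

We claim that $\mathcal I$ is the unit ideal on a punctured neighbourhood of $y$. The points of $Y^\circ$ on whose fibre all the elements of $V$ vanish form a closed set. It contains no curve through $y$, since the preimage of such a curve would give $\dim_xB_T(x)\geq r+1$. So for $y'\neq y$ near $y$, some $g\in V$ does not vanish identically on $q^{-1}(y')$. If the centre of $v$ meets $\pi^{-1}(y')$, then (\ref{uniform}) gives
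$$\frac{\gamma}{k}\,v(|V|)\leq\frac{\epsilon}{2}\big(A_\zeta(v)+v(P)\big)<A_\zeta(v)+\epsilon\,v(P).$$
The last inequality holds because $A_\zeta(v)$ and $v(P)$ are nonnegative and not both zero. Thus $\zeta$ lies in $\mathcal F'$ along the whole fibre, which proves the claim.

Now let $\psi\in\mathcal I_y$ and take $v=\ord_x$. We have $A_\zeta(v)=n$, $v(P)=0$ and $v(|V|)\geq kT$. Also $v(\psi)=\ord_y\psi$, because $\pi$ is smooth at $x$. Hence $\ord_y\psi>\gamma T-n$. Since $\dim Y\geq1$, the skyscraper summand of $\OO_Y/\mathcal I$ at $y$ has length at least $\gamma T-n$. We conclude by (\ref{onto}).
\end{proof}

\begin{theorem}
Under conditions {\bf a} and {\bf b}, if $\dim H_\epsilon\leq N$, then $P^n$ is bounded by a constant depending only on $n$, $m$, $\epsilon$ and $N$.
\end{theorem}
\begin{proof}
Put $a_0=1$, and let $a_{j+1}$ be the smallest integer such that
$$a_{j+1}\geq 2a_j\quad\mbox{and}\quad a_{j+1}>\frac{2(N+n)}{\epsilon}\,C(n,m,2^na_j^n).$$
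Suppose that $P^n>a_n^n$. Proposition 2.3.1 then forbids $d(a_j)=d(a_{j+1})$ for $0\leq j<n$. So $d(a_n)\geq n$, which contradicts (\ref{jets}). Hence $P^n\leq a_n^n$.
\end{proof}

\begin{corollary}
Let $L$ be a base point free divisor on a smooth projective variety $X$ of dimension $n$, defining a birational map onto its image. If $0<h^0(K_X+L)\leq N$, then $L^n$ is bounded in terms of $n$ and $N$.
\end{corollary}
\begin{proof}
Take for $P$ a smooth member of $|L|$, for $f$ a general element of $R_1$, and for $\zeta$ a nonzero section of $K_X+P$. Only components of $P$ can have $A_\zeta=0$, and $H_1=H^0(K_X+P)$.
\end{proof}

\section{Boundedness: the log Calabi--Yau case}

\subsection{The Newton compactification}

An {\em affine log Calabi--Yau manifold} is a smooth connected affine variety $U$ of dimension $n\geq1$, with a nowhere vanishing $n$-form $\zeta$, which has a normal projective compactification $X_0$ with the following property: the reduced boundary $D_0$ satisfies $\dv\zeta=-D_0$, and $(X_0,D_0)$ is lc. The log discrepancies of this pair are the integers $A_\zeta(v)\geq0$. Let $\mathcal S$ be the set of valuations with $A_\zeta(v)=0$.

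A function $f\in\OO(U)$ is {\em convenient} if $v(f)<0$ for all $v\in\mathcal S$. We then say that $(U,f)$ is a {\em convenient model}, and we put
$$\phi(g)=\sup_{v\in\mathcal S}\frac{v(g)}{v(f)},\qquad \mathcal N_{<\epsilon}=\{g\in\OO(U):\ \phi(g)<\epsilon\},$$
with $\phi(0)=-\infty$. For $g\neq0$ we have $\phi(g)\geq0$, with equality only for constants.

\begin{example}
$1.$ For $U=(\C^*)^n$ and $\zeta=du/u$, the set $\mathcal S$ consists of the toric valuations. A Laurent polynomial is convenient exactly when the origin is interior to its Newton polytope, and $\phi$ is the Newton degree of {\rm [DoSa]} and {\rm [D]}.\\
$2.$ Let $X$ be smooth and projective, $D$ an anticanonical divisor with normal crossings, and $P$ an effective, ample and base point free divisor with support $D$. A general $f\in H^0(X,P)$ is convenient on $X\setminus D$.
\end{example}

Given a convenient model, fix a smooth projective compactification $W$ of $U$, with simple normal crossing boundary $D_W=\sum E_j$, on which $f$ is a morphism to $\PP^1$. Write
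$$a_j=A_\zeta(\ord_{E_j}),\qquad P_W=f^*(\infty)=\sum p_jE_j .$$

\begin{proposition}
A convenient model has a normal projective compactification $X$, with reduced boundary $D=\sum D_i$, such that\\
1. $\dv\zeta=-D$, and $(X,D)$ is lc,\\
2. the polar divisor $P=\sum h_iD_i$ of $f$ is $\Q$-Cartier and ample, with support $D$,\\
3. if $F$ is the zero divisor of $f-c$, with $c$ general, then $(X,D+\delta F)$ is lc for some $\delta>0$,\\
4. $v(P)=-v(f)$ for $v\in\mathcal S$, and $\phi(g)=\max_i(-\ord_{D_i}g/h_i)$.
\end{proposition}
\begin{proof}
We have $A_\zeta(v)\geq\sum a_j\,v(E_j)$, because $(W,D_W)$ is lc. So a valuation of $\mathcal S$ has $v(E_j)=0$ whenever $a_j>0$. It follows that
$$\phi(g)=\max_{a_j=0}\,(-\ord_{E_j}g/p_j).$$
Choose on $X_0$ an effective Cartier divisor $Q$ which dominates the polar divisor of $f$. The components of $D_0$ belong to $\mathcal S$, so $\dv g+\phi(g)Q\geq0$ for every nonzero $g\in\OO(U)$. Hence there is $b\geq1$ such that $-\ord_{E_j}g\leq b\,\phi(g)$ for all such $g$ and all $j$.

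Take a rational number $0<\delta<1/b$ and put $G=\sum(a_j+\delta p_j)E_j$. By the two remarks above, for divisible $k$,
$$H^0(W,kG)=\{g\in\OO(U):\ \phi(g)\leq k\delta\},$$
and each $E_j$ with $a_j\geq1$ is a fixed component of $|kG|$. The support of $G$ is $D_W$ because $f$ is convenient, so $G$ is big because $U$ is affine.

Let $F_W=f^*(c)$. Then $G\sim_\Q K_W+D_W+\delta F_W$. For small rational $\eta>0$ the divisor $(1-\eta)G$ is $\Q$-linearly equivalent to $K_W+(D_W-\eta G)+\delta F_W$, and this pair is klt. By [BCHM] the section ring of $G$ is finitely generated. Let $X$ be its Proj, that is, the lc model of $(W,D_W+\delta F_W)$.

The map $W\dashrightarrow X$ contracts the $E_j$ with $a_j\geq1$. So the push-forward of $G$ is $\delta P$, and it is ample. Its complement is the spectrum of $\bigcup_kH^0(W,kG)=\OO(U)$. This gives 1, 2 and 3. By 3, $v(F)=0$ for $v\in\mathcal S$. As $F-P=\dv(f-c)$, we get $v(P)=-v(f)$, and the formula for $\phi$ follows.
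\end{proof}

\noindent We call $X$ the {\em Newton compactification}. For a Laurent polynomial it is the toric variety of the Newton polytope.

\subsection{Birationality and pole orders}

We use two theorems of Birkar. Fix $n$ and $\eta>0$.\\

\noindent $\bullet$ [Bi2, Theorem 1.1] There is $m=m(n,\eta)$ such that $|mB|$ defines a birational map whenever $B$ is a nef and big integral divisor on a projective $\eta$-lc variety $X$ of dimension $n$, with $B-K_X$ pseudo-effective.\\

\noindent $\bullet$ [Bi1, Theorem 1.1] The projective varieties $X$ of dimension $n$ which carry a boundary $B$ with $(X,B)$ $\eta$-lc and $-(K_X+B)$ nef and big form a bounded family.\\

\noindent The reduction used in the first part of the next lemma is taken from [Bi2].

\begin{lemma}
There are integers $m_n$ with the following property. Let $(X,D)$ be a projective lc pair of dimension $n$, with $D$ reduced and $K_X+D\sim0$. Let $F$ be an effective ample integral divisor such that $(X,D+\delta F)$ is lc for some $\delta>0$. Then\\
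1. $|m_nF|$ defines a birational map,\\
2. $F^{n-1}\cdot D_i\geq m_{n-1}^{1-n}$ for every component $D_i$ of $D$.
\end{lemma}
\begin{proof}
1. Let $(X',D')$ be a $\Q$-factorial dlt modification of $(X,D)$. The log discrepancies of this pair are integers, and the centres of those which vanish meet the smooth locus. So $X'$ is $1$-lc. Since $F$ contains no lc centre of $(X,D)$, its pull-back $F'$ is its strict transform, hence is integral. Moreover $F'-K_{X'}\sim F'+D'$ is effective. The first theorem above applies.

2. The case $n=1$ is clear. Let $S$ be the normalization of $D_i$, and write $(K_X+D)|_S=K_S+\Delta\sim0$. The different $\Delta$ is integral because $K_X+D$ is Cartier, and $(S,\Delta+\delta F|_S)$ is lc by adjunction. A component of $F\cap D_i$ is not an lc centre, so $(X,D)$ is plt at its generic point. There $X$ has a cyclic quotient singularity of some order $\ell$, and $\Delta$ has coefficient $1-1/\ell$ [Ko, chapters 3 and 4]. Thus $\ell=1$, and $F|_S$ is integral. By 1, $|m_{n-1}F|_S|$ is birational, so $(m_{n-1}F|_S)^{n-1}\geq1$.
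\end{proof}

\subsection{The main theorem}

A set of pairs $(U,f)$ is {\em bounded} if there are a morphism $\mathcal U\to S$ of schemes of finite type over $\C$ and a regular function on $\mathcal U$, such that each pair of the set is isomorphic to a fibre with the induced function.

\begin{theorem}
Fix $n$, $N$ and $\epsilon$. The convenient models $(U,f)$ of dimension $n$ with $\dim\mathcal N_{<\epsilon}\leq N$ form a bounded set. On their Newton compactifications, the volume $P^n$ and the pole orders $h_i$ are bounded.
\end{theorem}
\begin{proof}
The data $(X,P,f,\zeta)$ satisfy condition {\bf b} of section 2 by definition. They satisfy condition {\bf a} with $m=m_n$, by Lemma 3.2.1 and because $P\sim F$. An element of $H_\epsilon$ has no pole in $U$, so it is $g\zeta$ with $g\in\OO(U)$. The conditions along the $D_i$ read $\ord_{D_i}g+\epsilon h_i>0$, that is, $\phi(g)<\epsilon$. Hence $\dim H_\epsilon\leq N$, and Theorem 2.3.2 bounds $P^n$.

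Since $P^n=\sum h_i\,(F^{n-1}\cdot D_i)$, Lemma 3.2.1 now gives an integer $h$, depending only on $n,N,\epsilon$, such that $h_i\leq h$ for all $i$. Consider the boundary $B=D-P/h$. The divisor $-(K_X+B)\sim_\Q P/h$ is ample. The log discrepancies of $(X,B)$ are
$$A_\zeta(v)+v(P)/h .$$
If $v\notin\mathcal S$ this is at least $1$. If $v\in\mathcal S$, then $v(P)=-v(f)$ is a positive integer. So $(X,B)$ is $1/h$-lc, and by [Bi1] there is a very ample divisor $A$ on $X$ with $A^n$ bounded.

The adjunction formula on a general curve section gives $D\cdot A^{n-1}\leq(n-1)A^n+2$. Hence $P\cdot A^{n-1}$ is bounded too. Embed $X$ by $A$ in $\PP^M$, with $M\leq A^n+n$, and let $\Gamma\subset\PP^M\times\PP^1$ be the closure of the graph of $f$. Its degrees are $A^n$ and $P\cdot A^{n-1}$. So $\Gamma$ and $D$ vary in families of finite type. Finally $(U,f)$ is isomorphic to $\Gamma\setminus(D\times\PP^1)$ with its second projection.
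\end{proof}

\section{Boundedness: the case of degenerate Laurent polynomials}

In this section $U=(\C^*)^n$, and no nondegeneracy is assumed. For general $c$ put
$$\mu(f)=(-1)^{n-1}\chi(f^{-1}(c)).$$
If $f$ is tame (cohomologically tame, or $M$-tame as in [DoSa]), its critical points are isolated and $\mu(f)$ is the sum of their Milnor numbers. This is the only property of tameness used in this section. The number $\mu(f)$ can be much smaller than the normalized volume of the Newton polytope: replacing $f$ by $f^k$ multiplies the first by $k$ and the second by $k^n$.

\subsection{The logarithmic gradient}

Let $\lambda_f=(u_1\partial_{u_1}f,\dots,u_n\partial_{u_n}f):U\to\C^n$. Its degree is taken to be zero if it is not dominant.

\begin{lemma}
The closure of the image of $\lambda_f$ is the linear span of the exponents of $f$.
\end{lemma}
\begin{proof}
After passing to a quotient torus we may assume that the exponents span $\R^n$. Suppose that $\lambda_f$ is not dominant. Then the fibre over each point $s$ of the image contains a closed curve, on which $df=\sum s_i\,du_i/u_i$. At a point at infinity of this curve, the orders of the $u_i$ form a nonzero vector $w\in\Z^n$. Taking residues gives $\langle w,s\rangle=0$. So $U$ is the union of the countably many closed sets $\{\langle w,\lambda_f\rangle=0\}$, and one of them is $U$. The exponents of $f$ are then orthogonal to this $w$, a contradiction.
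\end{proof}

\begin{lemma}
We have $\mu(f)=\deg\lambda_f$.
\end{lemma}
\begin{proof}
If $\lambda_f$ is not dominant, $f$ is invariant under a subtorus and both sides vanish. Otherwise take $s\in\C^n$ very general and put $\eta=\sum s_i\,du_i/u_i$. On the curve $\Gamma=\lambda_f^{-1}(\C^*s)$ write $\lambda_f=\rho\,s$, so that $df=\rho\,\eta$. The function $\rho$ has degree $\deg\lambda_f$.

The points of $\Gamma\cap f^{-1}(c)$ are the zeros of the restriction of $\eta$ to $f^{-1}(c)$. On a smooth closed subvariety $Z$ of a torus, a general invariant $1$-form has $(-1)^{\dim Z}\chi(Z)$ zeros ([FK], [Hu]). So $f|_\Gamma$ has degree $\mu(f)$.

We compare the poles of $f$ and $\rho$ on the smooth completion of $\Gamma$. At points which map into $U$, both are finite. At the other points $\eta$ has a simple pole, since the $s_i$ are linearly independent over $\Q$. The relation $df=\rho\,\eta$ then shows that $f$ and $\rho$ have the same pole order. Their degrees are therefore equal.
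\end{proof}

\subsection{Finiteness of Newton polytopes}

Let $f$ be convenient. Each facet $\sigma$ of its Newton polytope has an equation $\langle w_\sigma,\cdot\rangle=h_\sigma$, with $w_\sigma\in\Z^n$ primitive and $h_\sigma$ a positive integer.

\begin{proposition}
1. If $f$ is convenient, then $\mu(f)\geq\sum_\sigma h_\sigma$.\\
2. If $f$ is tame and $\mu(f)>0$, then $f$ is convenient.
\end{proposition}
\begin{proof}
1. Let $f_\sigma$ be the part of $f$ supported on $\sigma$. Its exponents span $\R^n$, so by Lemma 4.1.1 a general $s$ is a regular value of every $\lambda_{f_\sigma}$ and lies in its image. The $h_\sigma$-th roots of unity act freely on $\lambda_{f_\sigma}^{-1}(s)$ by $u\mapsto\xi^{w_\sigma}u$, so this set has at least $h_\sigma$ points. As $t\to+\infty$,
$$t^{-1}\lambda_f(t^{w_\sigma/h_\sigma}u)\longrightarrow\lambda_{f_\sigma}(u)$$
uniformly on compact sets. For large $t$ we thus find at least $h_\sigma$ simple solutions of $\lambda_f(u)=ts$ with $\log|u|=(w_\sigma/h_\sigma)\log t+O(1)$. Distinct facets give distinct solutions. Simple solutions persist when the right-hand side moves, so their number is at most $\deg\lambda_f=\mu(f)$.

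2. The fibre $\lambda_f^{-1}(0)$ is finite, of length $\mu(f)=\deg\lambda_f$. So all the preimages of a general small $s$ lie in a fixed compact neighbourhood of it. By density, the preimage of a small ball around $0$ is relatively compact. Suppose that $f$ is not convenient. There is then a nonzero $w\in\Z^n$ which is nonnegative on the exponents of $f$. As $t\to0$, the point $t^wu$ leaves every compact set, and $\lambda_f(t^wu)$ tends to $\lambda_g(u)$, where $g$ is the part of $f$ supported on $w^\perp$. By Lemma 4.1.1 we can choose $u$ with $\lambda_g(u)$ arbitrarily small. This is a contradiction.
\end{proof}

\begin{theorem}
Fix $N$. The convenient Laurent polynomials with $\mu(f)\leq N$, in any number $n$ of variables, form a bounded set. They have finitely many Newton polytopes up to $GL_n(\Z)$, and $n<N$. This applies in particular to the tame Laurent polynomials with $0<\mu(f)\leq N$.
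\end{theorem}
\begin{proof}
There are at least $n+1$ facets, so Proposition 4.2.1 gives $n<N$ and $h_\sigma\leq N$. If $\alpha\in\Z^n$ is nonzero, then $\langle w_\sigma,\alpha\rangle\geq1$ for some $\sigma$, whence $\phi(u^\alpha)\geq1/N$. Thus $\mathcal N_{<1/N}=\C$. Theorem 3.3.1, or in this toric situation [LZ], bounds the volume of the polytope. There are only finitely many lattice polytopes of bounded volume up to affine unimodular maps [LZ, Theorem 2], and each has finitely many lattice points which can serve as origin.
\end{proof}

\section{Application to Frobenius manifolds}

\subsection{Spectrum and genus}

Let $(U,f)$ be a convenient model, and keep the notations of 3.1. The space
$$H^n(U,f)=\Omega^n(U)/(d-df\wedge)\Omega^{n-1}(U)$$
is the fibre at $\theta=1$ of the Gauss--Manin system of [D]. It carries the irregular Hodge filtration $F^\bullet$ of [Yu]. The {\em spectrum} of $f$ consists of the rational numbers $\alpha\in[0,n]$, counted with multiplicity $\dim\mathrm{gr}_F^{n-\alpha}H^n(U,f)$. For cohomologically tame functions it is the spectrum at infinity of the Brieskorn lattice (see [SY]). The degeneration theorem of [ESY] says in particular that, for $0\leq\alpha<1$, the natural map
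\begin{equation}\label{esy}
H^0(W,K_W+D_W+\lfloor\alpha P_W\rfloor)\longrightarrow F^{n-\alpha}H^n(U,f)
\end{equation}
is an isomorphism.

We say that $f$ is {\em log nondegenerate} if $(X,D+F)$ is lc, that is, if one can take $\delta=1$ in Proposition 3.1.2. This holds for Laurent polynomials which are convenient and nondegenerate in Kouchnirenko's sense, and for the general functions of Example 3.1.1.

\begin{proposition}
Let $f$ be convenient and log nondegenerate. Then\\
1. the number of spectral numbers in $[0,\epsilon[$ is $\dim\mathcal N_{<\epsilon}$,\\
2. $\dim\mathcal N_{<1}$ is at most the geometric genus $h^0(F_W,K_{F_W})$ of a general fibre.
\end{proposition}
\begin{proof}
Put $v_j=\ord_{E_j}$. For general $c$ we have $v_j(F)=v_j(P)-p_j$, so the hypothesis gives $v_j(P)\leq a_j+p_j$. As $\dv g+\phi(g)P\geq0$, every nonzero $g\in\OO(U)$ satisfies
\begin{equation}\label{order}
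v_j(g)\geq-\phi(g)\,(a_j+p_j).
\end{equation}
1. The form $g\zeta$ belongs to the left-hand side of (\ref{esy}) if and only if $v_j(g)\geq-a_j-\alpha p_j$ for all $j$. The conditions with $a_j=0$ say that $\phi(g)\leq\alpha$, and by (\ref{order}) they imply the others.

2. If $\phi(g)<1$, then $v_j(g)+a_j+p_j>0$ by (\ref{order}). So the only pole of $g\zeta/(f-c)$ on $W$ is a simple pole along $F_W$, and its residue is a holomorphic form on $F_W$. If the residue vanishes, $g/(f-c)$ is regular on $U$ and vanishes along every $D_i$. Hence $g=0$.
\end{proof}

\noindent In particular $0$ is a simple spectral number, carried by the nowhere vanishing form $\zeta$. This is the configuration which provides the primitive and homogeneous form in [DoSa, 4.d].

\subsection{Finiteness}

For a tame function, the Frobenius manifolds given by the construction of [DoSa] have dimension $\dim H^n(U,f)$. Their Stokes matrices at semisimple points near the origin are given, up to the usual signs, by the intersection numbers of a distinguished system of vanishing cycles. These matrices form one orbit under braids and changes of sign.

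\begin{theorem}
Fix $n$, $N$ and $\epsilon$, and consider one of the following classes:\\
1. the log nondegenerate convenient models of dimension $n$ with at most $N$ spectral numbers in $[0,\epsilon[$,\\
2. the log nondegenerate convenient models of dimension $n$ whose general fibre has geometric genus at most $N$,\\
3. the tame Laurent polynomials with $0<\mu(f)\leq N$, in any number of variables.\\
This class is bounded. In it, $\dim H^n(U,f)$ is bounded and only finitely many spectra occur. The Stokes matrices of its tame members form finitely many orbits.
\end{theorem}
\begin{proof}
Boundedness follows from Proposition 5.1.1 and Theorem 3.3.1 in the first two cases, and from Theorem 4.2.2 in the third.

By noetherian induction it suffices to prove the other assertions over a dense open subset of an irreducible base $S$, in which the members considered are dense. After shrinking $S$, the compactifications $(W,D_W,P_W)$ can be chosen in a smooth family, so the multiplicities $p_j$ are fixed. The filtration $F^\bullet$ can jump only at points of $\bigcup_{p_j>0} p_j^{-1}\Z$. By generic triviality [Ve], after shrinking $S$ again, the map $\mathcal U\to S\times\C$ is a locally trivial fibration outside a subset which is finite and \'etale over $S$. So the dimension of $H^n(U,f)\simeq H^n(U,f^{-1}(c);\C)$, $|c|\gg0$, is constant. This leaves finitely many spectra.

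For the last assertion we may also assume that the critical points form a finite \'etale cover of $S$, along which the local Milnor numbers are locally constant. For $s$ close to $s_0$, each Milnor ball of $f_{s_0}$ then contains a single critical point of $f_s$. A local Morse perturbation of $f_s$ is therefore also one of $f_{s_0}$. We transport its vanishing cycles along the same paths for both functions, and the fibration above identifies their intersection numbers. So the orbit of Stokes matrices is locally constant on $S$, hence constant.
\end{proof}

\begin{corollary}
Among log nondegenerate convenient models of dimension $n$, the smallest positive spectral number takes only finitely many values greater than or equal to $\epsilon$. It tends to $0$ when $\dim H^n(U,f)$ tends to infinity.
\end{corollary}
\begin{proof}
Apply the first case of the theorem with $N=1$.
\end{proof}

\section{Degenerate functions: remarks on the general case}

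{\bf The hypotheses.} Some gap is needed, as the functions $u^k+u^{-1}$ show. The function $f$ is also essential in Theorem 2.3.2: it is not enough that $P$ contain the poles of $\zeta$. Indeed, on $\PP(1,1,k)$ let $P$ be the toric boundary and $\zeta=du/u$. Then $|P|$ is birational and $H_1=\C\zeta$, while $P^2=(k+2)^2/k$ is unbounded. Condition {\bf b} plays the part of the integrality of the vertices in Hensley's theorem.\\

{\bf The genus.} The second case of Theorem 5.2.1 fails for degenerate functions. The mutations of $u_1+u_2+1/u_1u_2$ all have fibres of genus one, and they have infinitely many Newton polygons, indexed by the Markov triples [GU]. By Theorem 4.2.2 the Euler characteristics of these fibres are unbounded.\\

{\bf What is not proved.} Theorem 3.3.1 allows arbitrary degeneracies, but its hypothesis concerns the Newton degree. We identify this degree with the spectrum only in the log nondegenerate case. We do not know whether a gap in the spectrum bounds all convenient models. Nor do we know whether the total dimension of the twisted de Rham cohomology bounds them when $U$ is not a torus, since section 4 uses invariant vector fields. Finally, our constants are not explicit, because of the noetherian induction in Lemma 2.2.2 and of the use of [Bi1] and [Bi2].

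\end{document}
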